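\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Arm}{Arm}
\DeclareMathOperator{\Tame}{Tame}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title[Universality of the percolation transition]{On the universality of the percolation transition for random spherical harmonics}
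\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the connectivity of the excursion sets of random spherical harmonics on $\mathbb{S}^2$ with independent non-Gaussian coefficients. For symmetric coefficients with more than four moments, random signs included, we prove that in every orthonormal basis a unique giant component appears at level zero and has the same asymptotic area as in the Gaussian model. Symmetry is not needed if only a vanishing proportion of the basis functions have maximal sup-norm growth.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Excursion sets of Laplace eigenfunctions}
Let $\mathcal{H}_n$ be the space of real spherical harmonics of degree $n$, that is, of solutions to
$$\Delta f+n(n+1)f=0$$
on the unit sphere $\mathbb{S}^2$. Let $\rho$ be the uniform probability measure on $\mathbb{S}^2$ and let $\{Y_k\}_{k=-n}^n$ be an $L^2(\rho)$-orthonormal basis of $\mathcal{H}_n$. We consider
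\begin{equation}\label{function}
f_n=\frac{1}{\sqrt{2n+1}}\sum_{k=-n}^n a_kY_k,
\end{equation}
where the $a_k$ are independent random variables, and we ask for which levels $\ell$ the set $\{f_n<\ell\}$ has a component of macroscopic size.

If the $a_k$ are standard Gaussians, then at scale $1/n$ the function $f_n$ converges to Berry's random plane wave $F$, the centred Gaussian field on $\R^2$ with covariance $J_0(|x-y|)$ \cite{B}. The percolation model of Bogomolny and Schmit \cite{BS} predicts that its critical level is zero. This was proved by Muirhead, Rivera and Vanneuville \cite{MRV}: the function
$$\theta(\ell):=\PP\big(0\text{ lies in an unbounded component of }\{F<\ell\}\big)$$
vanishes for $\ell<0$ and is positive for $\ell>0$. Muirhead and Wigman \cite{MW} then showed that, for Gaussian $f_n$ and $\ell>0$, the excursion set has a unique giant component, which covers a proportion $\theta(\ell)+o(1)$ of the sphere.

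Random waves are meant to model eigenfunctions which are not themselves Gaussian, so one would like to know whether this picture depends on the law of the coefficients. Universality is known for quantities obtained by adding up local contributions, such as the expected nodal volume \cite{KSW} and the expected number of nodal domains \cite{S}. The giant component is not of this kind. A single curve along which $f_n\geq\ell$ can cut it in two, and such a curve is invisible in the local statistics at a typical point. In this paper we prove that the percolation transition is nevertheless universal.

\subsection{Statement of the main result}
Both the basis and the laws of the $a_k$ may depend on $n$. We assume throughout that, for some $p>4$,
\begin{equation}\label{assumptions}
\E[a_k]=0,\qquad \E[a_k^2]=1,\qquad \sup_{n,k}\E[|a_k|^p]<\infty .
\end{equation}

\begin{thm}\label{thm: main}
Let $f_n$ be as in \eqref{function} and \eqref{assumptions}. Suppose that at least one of the following holds:
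\begin{enumerate}
\item[(a)] every $a_k$ has a symmetric law (the basis is arbitrary);
\item[(b)] $\#\{k:\|Y_k\|_\infty\geq\eps\sqrt n\}=o(n)$ for every $\eps>0$.
\end{enumerate}
Then, for every $\ell>0$, the following limits hold in probability as $n\to\infty$.
\begin{enumerate}
\item The largest diameter of a component of $\{|f_n|\geq\ell\}$ tends to $0$.
\item The $\rho$-measure of the largest component of $\{f_n<\ell\}$ tends to $\theta(\ell)>0$, and the largest diameter of the other components tends to $0$.
\end{enumerate}
\end{thm}

In particular, the theorem applies to Bernoulli $\pm1$ coefficients in every orthonormal basis. It cannot be reduced to the Gaussian case by a local comparison alone: in some bases, a single coefficient carries a fixed proportion of the variance at each point of a $1/n$-spaced chain around the equator (Claim \ref{claim: basis}). The proof has three steps.
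\begin{enumerate}
\item Where all the $Y_k$ are $o(\sqrt n)$, we compare connection probabilities with those of $F$. An additive error would not survive a union bound, so we run Lindeberg's replacement scheme with a \emph{relative} error.
\item We deduce that the long components of $\{|f_n|>\ell\}$ can be covered by balls whose radii have a bounded sum in expectation. Under (b) the sum tends to zero, which proves the first assertion.
\item Under (a), there is still room for finitely many macroscopic curves. The sign of the lowest curve crossing a rectangle can then be read off locally, at two distant places. These two readings are almost independent and have mean zero, so they can agree with high probability only if there is no such curve.
\end{enumerate}
The second assertion follows from planar topology and a local central limit theorem.

\subsection{Discussion and related results}
Nazarov and Sodin \cite{NS09,NS} found the asymptotic number of nodal domains of Gaussian spherical harmonics. Sartori \cite{S} extended the asymptotics for the mean to i.i.d.\ coefficients of finite variance, by applying the central limit theorem outside the small set where some $Y_k$ is large. We use this idea to compute the area of the giant component (Lemma \ref{lem: local law}).

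Outside the Gaussian setting, Lachi\`eze-Rey and Muirhead \cite{LM} studied the transition for symmetric planar shot noise fields. Klausen and Kravitz \cite{KK} used the planar ordering of clusters to prove half-plane non-coexistence without positive association. Both works concern stationary models, whereas $f_n$ has in general no invariance in law under rotations. To our knowledge, Theorem \ref{thm: main} is the first result on the percolation of non-Gaussian spherical harmonics.

The only percolation input is \cite{MRV}. We strengthen its decay estimate by a standard sprinkled renormalisation, using threshold variables and Gaussian interpolation in the manner of Muirhead \cite{M}. For Lindeberg's method see \cite{C}.

We do not treat the critical level $\ell=0$, and we do not obtain concentration bounds like those of \cite{MW}. We also do not know whether the exponent $4$ is optimal, or whether (a) and (b) can both be dropped.

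\subsection{Notation}
From now on we work on the sphere $S$ of radius $n$, so that the wavelength has order one. We denote geodesic distance by $d$, closed balls by $B(x,r)$ and area by $|\cdot|$. We write
$$\varphi_k(x)=\frac{Y_k(x/n)}{\sqrt{2n+1}},\qquad f=\sum_k a_k\varphi_k,\qquad K(x,y)=\sum_k\varphi_k(x)\varphi_k(y).$$
We fix a maximal $1$-separated set $\mathcal{Z}\subset S$. The balls $B(z,1)$ with $z\in\mathcal{Z}$ cover $S$, and we call them \emph{cells}. The notation $A\lesssim B$ means $A\leq CB$. The constants $C,c>0$ may depend on \eqref{assumptions} and on the level, but never on $n$ or on the basis; further dependence is shown by a subscript.

\section{Tools}
Lemmas \ref{lem: kernel}, \ref{lem: covering}, \ref{lem: decorrelation} and \ref{lem: Gaussian arm} are proved in Appendix \ref{sec: auxiliary}.

\subsection{Harmonic-analysis tools}
By the addition theorem, $K(x,y)=P_n(\cos(d(x,y)/n))$, where $P_n$ is the Legendre polynomial. In particular $\sum_k\varphi_k^2=1$.

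\begin{lem}\label{lem: kernel}
For all $x,y\in S$,
\begin{equation}\label{eq: decay}
|K(x,y)|\lesssim(1+d(x,y))^{-1/2}+(1+d(-x,y))^{-1/2}.
\end{equation}
If $1\leq s\leq\sqrt n$ and $u,v\in B(0,s)\subset T_xS$, then
\begin{equation}\label{eq: Bessel}
|K(\exp_xu,\exp_xv)-J_0(|u-v|)|\lesssim s^2/n.
\end{equation}
\end{lem}

Interior elliptic estimates give, for every $u$ in the span of the $\varphi_k$,
\begin{equation}\label{eq: elliptic}
\sup_{B(x,1)}(|u|+|\nabla u|)\lesssim\int_{B(x,2)}|u|.
\end{equation}
The same holds for $F$ in the plane. Consequently
\begin{equation}\label{eq: sup}
\sum_k\sup_{B(x,1)}\varphi_k^2\lesssim1,\qquad \E\Big[\sup_{B(x,1)}|\nabla f|\Big]\lesssim1.
\end{equation}
The next lemma bounds the length of the set where a basis function is large.

\begin{lem}\label{lem: covering}
For every $k$ and $0<\eta\leq1$, the set $\{|\varphi_k|\geq\eta\}$ can be covered by balls of radii $r_i\geq1$ with $\sum_ir_i\lesssim\eta^{-4}$. In particular, it can be covered by $O(\eta^{-8})$ unit balls.
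\end{lem}

\subsection{Probabilistic tools}
Small covariances do not imply approximate independence for non-Gaussian fields. We also need that no coefficient is influential in both regions.

\begin{lem}\label{lem: decorrelation}
For all $m,\Lambda,\eps>0$ there is $\eta>0$ with the following property. Let $D_1,D_2\subset S$ be compact sets, each covered by $m$ unit balls. Suppose that $|K|\leq\eta$ on $D_1\times D_2$ and that
$$\min\Big(\sup_{D_1}|\varphi_k|,\ \sup_{D_2}|\varphi_k|\Big)\leq\eta\qquad\text{for every }k.$$
Then $|\Cov(g_1(f|_{D_1}),g_2(f|_{D_2}))|\leq\eps$ for all $g_i:C(D_i)\to[-1,1]$ which are $\Lambda$-Lipschitz for the sup norm.
\end{lem}

We will also use Gaussian interpolation. If $X_\tau$ is a centred Gaussian vector with covariance $(1-\tau)\Sigma+\tau\Sigma'$, and $\psi$ is bounded with bounded derivatives up to order two, then
\begin{equation}\label{eq: interpolation}
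\frac{d}{d\tau}\E[\psi(X_\tau)]=\frac12\sum_{i,j}(\Sigma'-\Sigma)_{ij}\,\E[\partial_i\partial_j\psi(X_\tau)].
\end{equation}

\subsection{Gaussian fields tools}
The following is contained in \cite[Theorems 1.3 and 1.7]{MRV}.

\begin{thm}[Muirhead--Rivera--Vanneuville]\label{thm: MRV}
Let $t,a>0$. Almost surely $\{F\leq t\}$ has an unbounded component. The probability that $\{F\geq t\}$ contains a left-right crossing of $[0,r]\times[0,ar]$ tends to $0$ as $r\to\infty$.
\end{thm}

\begin{lem}\label{lem: Gaussian arm}
For $t>0$ and $s\geq2$, the probability that $\{F\geq t\}$ contains a path from $B(0,1)$ to $\partial B(0,s)$ is $O(\exp(-s^{1/15}))$.
\end{lem}

\subsection{Topological tools}
A \emph{crossing} of a rectangle is a path in it from the left side to the right side. Two disjoint crossings have their endpoints in the same order on both sides.

Let $I=[b,b']\subset I'$ and let $\Gamma$ be a crossing of $I'\times[0,H]$. Stop $\Gamma$ when its abscissa first equals $b'$, and keep the part after its last visit to abscissa $b$. This is a crossing of $I\times[0,H]$, which we denote by $\Gamma_I$. Applying the previous remark to the stopped paths, and then to their final parts, gives:

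\begin{lem}\label{lem: order}
If $\Gamma,\Gamma'$ are disjoint crossings and $\Gamma$ starts below $\Gamma'$, then $\Gamma_I$ starts and ends below $\Gamma'_I$.
\end{lem}

\begin{lem}\label{lem: separation}
Let $E\subset S$ be closed, and choose a point $y_C$ in each component $C$ of $E$. If $U\neq V$ are components of $S\setminus E$, then one of them lies in $B(y_C,\diam C)$ for some $C$.
\end{lem}
\begin{proof}
A single component $C$ of $E$ separates $U$ from $V$; see \cite[Chapter V]{N}. The complement of $B(y_C,\diam C)$ is connected and misses $C$, so it cannot meet both $U$ and $V$.
\end{proof}

\section{Absence of macroscopic components}
The first assertion of Theorem \ref{thm: main} follows from the next proposition, applied at level $\ell/2$.

\begin{prop}\label{prop: no macroscopic}
Assume (a) or (b). For all $\ell>0$ and $0<\eps<1$, the probability that $\{|f|>\ell\}$ has a component of diameter greater than $\eps n$ tends to $0$.
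\end{prop}

\subsection{Local scales and exceptional cells}
Put $t=\ell/2$. For $z\in\mathcal{Z}$ and $s\geq2$, let
$$w_k(z,s)=\sup_{B(z,2s)}|\varphi_k|,$$
and define the events
\begin{align*}
\Arm(z,s)&=\big\{\{|f|>t\}\text{ contains a path from }B(z,1)\text{ to }\partial B(z,s)\big\},\\
\Tame(z,s)&=\big\{s\,|a_k|\,w_k(z,s)\leq1\text{ for all }k\big\}.
\end{align*}
Fix $M=30+7/(p-4)$. The \emph{local scale} $s(z)$ is the largest $s\in\{2,4,8,\dots\}$ such that
\begin{equation}\label{eq: scale}
\max_kw_k(z,s)\leq s^{-M},
\end{equation}
and $s(z)=1$ if there is no such $s$. It is deterministic, and $s(z)\leq(2n+1)^{1/60}$ because $\sum_k\varphi_k(z)^2=1$. Both \eqref{eq: scale} and $\Tame(z,s)$ are inherited by smaller values of $s$.

We call the cell $B(z,1)$ \emph{exceptional} if $s(z)=1$, or $\Arm(z,s(z))$ holds, or $\Tame(z,s(z))$ fails. From the definition,
\begin{equation}\label{eq: exceptional}
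\parbox{0.82\textwidth}{if a connected subset of $\{|f|>t\}$ meets $B(z,1)$ and has diameter greater than $2s(z)$, then $B(z,1)$ is exceptional.}
\end{equation}

\begin{prop}\label{prop: cover}
For each $s\in\{1,2,4,\dots\}$ the following hold.
\begin{enumerate}
\item The number of cells with $s(z)=s$ is $O(ns^{8M+2})$. Under (b) it is $o(n)$ for fixed $s$.
\item The exceptional cells with $s(z)=s$ are covered by a random finite family $\cF_s$ of balls of radius at least $1$, such that
$$\E\Big[\sum_{B\in\cF_s}\rad(B)\Big]\lesssim ns^{-2}.$$
\end{enumerate}
Moreover, the largest radius in $\cF=\bigcup_s\cF_s$, divided by $n$, tends to $0$ in probability.
\end{prop}

We prove Proposition \ref{prop: cover} in Section \ref{sec: cover}. In the rest of this section we deduce Proposition \ref{prop: no macroscopic} from it.

\subsection{Proof of Proposition \ref{prop: no macroscopic} under (b)}
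By \eqref{eq: exceptional}, for large $n$ a component of diameter greater than $\eps n$ meets only exceptional cells. For any $s_0$, it is therefore covered by the cells with $s(z)\leq s_0$ together with the families $\cF_s$, $s>s_0$. The radii of these balls must add up to at least $\eps n/2$, while the expectation of their sum is $o(n)+O(ns_0^{-2})$. We apply Markov's inequality, let $n\to\infty$ and then let $s_0\to\infty$. \qed

\subsection{Proof of Proposition \ref{prop: no macroscopic} under (a)}
In this subsection constants may depend on $\eps$. Let $W=\eps n/6$, and take a $W/2$-net of $S$ with $O(1)$ points. A path of diameter greater than $\eps n$ starts within $W/2$ of a net point $x$ and leaves $\exp_x([-2W,2W]^2)$. It thus crosses one of four $W\times4W$ rectangles in the short direction.

It suffices to treat one such rectangle. We write it as $Q=[0,W]\times[0,4W]$ and identify it with its image under $\exp_x$. Then
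$$\tfrac12|u-v|\leq d(u,v)\leq|u-v|\leq n\qquad(u,v\in Q).$$
Let $\mathrm{Cross}$ be the event that $\{|f|>\ell\}$ contains a crossing of $Q$. We must show that $\PP(\mathrm{Cross})\to0$.

\medskip
\noindent\emph{Step I: Alternating crossings.}
For $j\geq5$ let $t_j=\ell(1-2^{-j})$, so that $t<t_j<\ell$. Let $\cI_j$ be the set of intervals $[i2^j,(i+1)2^j]\subset[0,W]$ with $i$ an integer. For $I\in\cI_j$, we call $I\times[0,4W]$ the \emph{strip over} $I$. Let $D_I$ be the intersection of this strip with the union of the cells with $s(z)\leq2^{j-4}$. This is a deterministic compact set.

For $u\in C(D_I)$ and $\tau>0$, a \emph{$\tau$-crossing} is a crossing of the strip which lies in $D_I\cap\{|u|>\tau\}$. Its sign is the sign of $u$ on it. Let $N_\tau(I,u)$ be the largest length of a sequence of $\tau$-crossings whose starting points are increasing and whose signs alternate. It is finite by uniform continuity.

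All sequences of maximal length begin with the same sign. Otherwise, the first crossing of one could be placed in front of another. We call this sign $\sigma_\tau(I,u)$, and set $\sigma_\tau(I,u)=0$ if $N_\tau(I,u)=0$. For $I\in\cI_j$ we abbreviate
$$N(I)=N_{t_j}(I,f),\qquad \sigma(I)=\sigma_{t_j}(I,f).$$

A crossing of the strip has diameter at least $2^{j-1}$. By \eqref{eq: exceptional}, every $t_j$-crossing of $f$ is therefore covered by exceptional cells.

Let $G(I)$ be the event that no exceptional cell with $s(z)>2^{j-4}$ meets the strip over $I$. Suppose that $G(I)$ holds and that $I\subset I'\in\cI_{j'}$ with $j'>j$. If $\Gamma$ is a $t_{j'}$-crossing for $I'$, then $\Gamma_I$ lies in $D_I$. Crossings of opposite signs are disjoint, so Lemma \ref{lem: order} gives
\begin{equation}\label{eq: monotone}
N(I')\leq N_{t_{j+1}}(I,f)\leq N(I)\qquad\text{on }G(I).
\end{equation}
If moreover $N(I')=N(I)$, then a maximal sequence for $I'$ restricts to a maximal sequence for $I$, and so $\sigma(I')=\sigma(I)$. In the same way, for large $n$,
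\begin{equation}\label{eq: cross}
\mathrm{Cross}\cap G(I)\subset\{N(I)\geq1\}.
\end{equation}

\medskip
\noindent\emph{Step II: Stabilisation.}
We now choose intervals at random, independently of $f$, and write $\bP$ and $\bE$ for the joint probability and expectation. We always take $n$ large in terms of $j$ and $j'$.

Let $I$ be uniform in $\cI_j$. A ball of radius $r\geq1$ meets $O(r)$ strips, so Proposition \ref{prop: cover}(2) gives
\begin{equation}\label{eq: G}
\bP(G(I)^c)\lesssim\frac{2^j}{n}\sum_{s>2^{j-4}}ns^{-2}\lesssim2^{-j},
\end{equation}
where the sum is over powers of two.

We claim that $N(I)$ is tight, uniformly in $j$. Choose $\xi$ uniformly in $I$ and consider the vertical line of abscissa $\xi$. By Lemma \ref{lem: order}, it carries $N(I)$ successive points, all in exceptional cells, at which $f$ is alternately greater than $t$ and less than $-t$. A cell $B(z,1)$ meets the line inside a segment of length at most $4$. It thus contains at most
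$$V_z=1+2t^{-1}\sup_{B(z,5)}|\nabla f|$$
of these points, and $\E[V_z]\lesssim1$ by \eqref{eq: sup}.

The line meets a given ball of radius $r$ with probability $O(r/n)$. By Proposition \ref{prop: cover}, with probability $1-O(s_0^{-2})$ it meets no exceptional cell with $s(z)>s_0$. The sum of $V_z$ over the cells with $s(z)\leq s_0$ which it meets has expectation $O_{s_0}(1)$. Hence
\begin{equation}\label{eq: tight}
\bP(N(I)>m)\leq Cs_0^{-2}+C_{s_0}/m\qquad\text{for all }s_0,m\geq1,
\end{equation}
as claimed.

Let $h(N)=1-2^{-N}$. Pass to a subsequence of degrees along which $\PP(\mathrm{Cross})$ tends to its upper limit and, for every $j$, $\bE[h(N(I))]$ tends to a limit $h_j$. For $j'>j$, choose $I'$ uniformly in $\cI_{j'}$, and then $I$ uniformly among the intervals of $\cI_j$ contained in $I'$. The law of $I$ is uniform up to $o(1)$ in total variation.

By \eqref{eq: monotone} and \eqref{eq: G}, $h_{j'}\leq h_j+C2^{-j}$ for all $j'>j$. The bounded sequence $(h_j)$ therefore converges. The same two estimates give
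$$\limsup_n\bE\big|h(N(I))-h(N(I'))\big|\leq h_j-h_{j'}+C2^{-j}.$$
If $N(I)\leq m$ and $N(I')\neq N(I)$, then $|h(N(I))-h(N(I'))|\geq2^{-m-1}$. Together with \eqref{eq: tight}, this shows that
\begin{equation}\label{eq: stable}
\delta_j:=\sup_{j'>j}\limsup_n\bP\big(G(I)^c\cup\{N(I)\neq N(I')\}\big)\longrightarrow0\qquad\text{as }j\to\infty.
\end{equation}

\medskip
\noindent\emph{Step III: Reading the sign locally.}
For $I\in\cI_j$, define subsets of $C(D_I)$ by
\begin{align*}
A_\pm&=\{u:N_{t_j}(I,u)=N_{t_{j+1}}(I,u),\ \sigma_{t_j}(I,u)=\pm1\},\\
A_0&=\{u:N_{t_j}(I,u)=0\},
\end{align*}
and let $\gamma=t_{j+1}-t_j$. If $\|u-u'\|_\infty<\gamma$, then each $t_{j+1}$-crossing of one function is a $t_j$-crossing of the other, with the same sign. So if $u$ and $u'$ both lie in $A_+\cup A_-\cup A_0$, they have the same number of alternating crossings and the same first sign. Thus the three sets are at mutual distance at least $\gamma$. Also $A_-=-A_+$. The function
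$$g_I(u)=\big(1-\gamma^{-1}\dist(u,A_+)\big)_+-\big(1-\gamma^{-1}\dist(u,A_-)\big)_+$$
is therefore odd, bounded by $1$ and $2\gamma^{-1}$-Lipschitz, and it equals $\sigma_{t_j}(I,u)$ on $A_+\cup A_-\cup A_0$. (If $A_\pm$ are empty, $g_I=0$.) By (a), $f$ and $-f$ have the same law, so
\begin{equation}\label{eq: mean zero}
\E[g_I(f)]=0.
\end{equation}

Choose $I'$ uniformly in $\cI_{j'}$, and then $I_1,I_2\in\cI_j$ independently and uniformly inside $I'$. By Step I and \eqref{eq: stable}, with probability at least $1-2\delta_j-o(1)$ we have
$$g_{I_1}(f)=g_{I_2}(f)=\sigma(I').$$
Since $\sigma(I')^2$ is the indicator of $\{N(I')\geq1\}$, \eqref{eq: cross} and \eqref{eq: G}, applied to $I'$, give
\begin{equation}\label{eq: key}
\PP(\mathrm{Cross})\leq\bE[g_{I_1}(f)g_{I_2}(f)]+4\delta_j+C2^{-j'}+o(1).
\end{equation}

\medskip
\noindent\emph{Step IV: Decorrelation.}
Fix $j$ and $\eps'>0$. By Proposition \ref{prop: cover}(1), the average number of cells with $s(z)\leq2^{j-4}$ which meet the strip over $I\in\cI_j$ is $O_j(1)$. So there is $m=m(j,\eps')$ such that, with probability at least $1-\eps'$, each of $D_{I_1}$ and $D_{I_2}$ is covered by $m$ unit balls. Let $\eta$ be given by Lemma \ref{lem: decorrelation} for $m$, $2\gamma^{-1}$ and $\eps'$.

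Fix $I_1$ such that $D_{I_1}$ is covered by $m$ unit balls. By \eqref{eq: sup}, only $O(m\eta^{-2})$ indices $k$ satisfy $\sup_{D_{I_1}}|\varphi_k|>\eta$. By Lemma \ref{lem: covering}, each of these has $\sup_{D_{I_2}}|\varphi_k|>\eta$ for only $O(\eta^{-8})$ intervals $I_2$. By \eqref{eq: decay}, for large $n$ we have $|K|\leq\eta$ on $D_{I_1}\times D_{I_2}$ for all but $O(\eta^{-2})$ intervals $I_2$.

Lemma \ref{lem: decorrelation} thus applies to all but $O_{j,\eps'}(1)$ of the $2^{j'-j}$ choices of $I_2$. With \eqref{eq: mean zero}, we get
$$\limsup_n\bE[g_{I_1}(f)g_{I_2}(f)]\leq2\eps'+O_{j,\eps'}(2^{-j'}).$$
In \eqref{eq: key} we now let $n\to\infty$, $j'\to\infty$, $\eps'\to0$ and $j\to\infty$, in this order. This proves that $\PP(\mathrm{Cross})\to0$. \qed

\section{Proof of Proposition \ref{prop: cover}}\label{sec: cover}

\subsection{Step I: Comparison with a relative error}

\begin{lem}\label{lem: arm}
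If $s\geq2$ and $\max_kw_k(z,s)\leq s^{-30}$, then
$$\PP\big(\Arm(z,s)\cap\Tame(z,s)\big)\lesssim\exp(-s^{1/15}).$$
\end{lem}

\begin{proof}
We may assume that $s$ is large. Since the $-a_k$ also satisfy \eqref{assumptions}, it is enough to consider paths in $\{f>t\}$. Write $w_k=w_k(z,s)$. The hypothesis and \eqref{eq: sup} give
\begin{equation}\label{eq: cubes}
s^{60}\leq2n+1,\qquad\sum_kw_k^3\leq s^{-30}\sum_kw_k^2\lesssim s^{-28}.
\end{equation}
Let $b_k=a_k\mathbf{1}_{\{s|a_k|w_k\leq1\}}$ and $\tilde f=\sum_kb_k\varphi_k$, so that $\tilde f=f$ on $\Tame(z,s)$. The third moments of the $a_k$ are bounded, hence
\begin{equation}\label{eq: moments}
|\E[b_k]|\lesssim s^2w_k^2,\qquad 0\leq1-\E[b_k^2]\lesssim sw_k.
\end{equation}

\smallskip
\noindent\emph{Discretisation.}
Since $e^x\leq1+x+x^2$ for $|x|\leq1$, for $y\in B(z,2s)$ we have
$$\E\big[e^{\pm\tilde f(y)}\big]\leq\prod_k\big(1+Cs^2w_k^3+\varphi_k(y)^2\big)\lesssim1.$$
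By \eqref{eq: elliptic}, Jensen's inequality and a union bound, $\tilde f\circ\exp_z$ is $s$-Lipschitz on $B(0,s+1)$ outside an event of probability $O(s^2e^{-cs})$. The same is true of $F$.

Triangulate the plane by equilateral triangles of side $s^{-2}$. Let $y_1,\dots,y_m$ be the vertices of the triangles which meet $B(0,s)$, so $m\lesssim s^6$. For $X\in\R^m$, let $u_X$ be the piecewise linear function with $u_X(y_i)=X_i$, and let
$$T(X)=\sup_\Gamma\min_\Gamma u_X,$$
where $\Gamma$ runs over the paths in $B(0,s)$ from $B(0,1)$ to $\partial B(0,s)$. The function $T$ is $1$-Lipschitz for the $\ell^\infty$ norm. An $s$-Lipschitz function differs from its interpolant by at most $1/s$.

Set
$$\psi_0(X)=\exp\big(s\min(T(X)-t/2,\,0)\big),$$
$$v_k=(\varphi_k(\exp_zy_i))_{i\leq m},\qquad X_F=(F(y_i))_{i\leq m}.$$
Note that $\|v_k\|_\infty\leq w_k$. The Lipschitz bounds and Lemma \ref{lem: Gaussian arm}, at level $t/8$, give
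\begin{gather}
\PP\big(\text{positive arm and }\Tame(z,s)\big)\leq\E\Big[\psi_0\Big(\sum_kb_kv_k\Big)\Big]+Cs^2e^{-cs},\label{eq: first}\\
\E[\psi_0(X_F)]\leq\PP(T(X_F)\geq t/4)+e^{-st/4}\lesssim\exp(-s^{1/15}).\label{eq: second}
\end{gather}

\smallskip
\noindent\emph{Smoothing.}
Let $\chi$ be a smooth probability density supported in $[-1,1]$, and let $\psi$ be the convolution of $\psi_0$ with $\prod_is\chi(sX_i)$. Since $\log\psi_0$ is $s$-Lipschitz for the $\ell^\infty$ norm,
\begin{equation}\label{eq: log Lipschitz}
e^{-1}\psi_0\leq\psi\leq e\psi_0,\qquad\psi(X+v)\leq e^{2+s\|v\|_\infty}\psi(X).
\end{equation}
Differentiating the kernel shows that each partial derivative of $\psi$ of order $r\leq3$ is $O(s^r\psi)$, with a constant independent of $m$. The directional derivatives therefore satisfy
\begin{equation}\label{eq: derivatives}
|\partial_{v_k}^r\psi|\lesssim(s^7w_k)^r\psi,\qquad r=1,2,3.
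\end{equation}

\smallskip
\noindent\emph{Replacement.}
We replace the $b_k$, one at a time, by independent standard Gaussians $\zeta_k$. At step $k$, let $U$ be the sum of all the other terms. For $\xi=b_k$ and for $\xi=\zeta_k$ we have $\E[|\xi|^3e^{sw_k|\xi|}]\lesssim1$. We expand $\psi(U+\xi v_k)$ to second order in $\xi$. By \eqref{eq: moments}, \eqref{eq: log Lipschitz} and \eqref{eq: derivatives},
$$\big|\E[\psi(U+b_kv_k)]-\E[\psi(U+\zeta_kv_k)]\big|\lesssim s^{21}w_k^3\,\E[\psi(U)]\lesssim s^{21}w_k^3\,\E[\psi(U+\zeta_kv_k)].$$
Multiplying over $k$ and using \eqref{eq: cubes},
$$\E\Big[\psi\Big(\sum_kb_kv_k\Big)\Big]\leq\exp(Cs^{-7})\,\E\Big[\psi\Big(\sum_k\zeta_kv_k\Big)\Big].$$

Finally, by \eqref{eq: Bessel} and \eqref{eq: cubes}, the covariance matrices of $\sum_k\zeta_kv_k$ and $X_F$ differ entrywise by $O(s^{-58})$. Along the interpolation \eqref{eq: interpolation} between them, the logarithmic derivative of $\E[\psi(X_\tau)]$ is $O(m^2s^2s^{-58})=O(1)$. We conclude that
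$$\E\Big[\psi_0\Big(\sum_kb_kv_k\Big)\Big]\lesssim\E[\psi_0(X_F)],$$
and the lemma follows from \eqref{eq: first} and \eqref{eq: second}.
\end{proof}

\subsection{Step II: Construction of the cover}

\begin{proof}[Proof of Proposition \ref{prop: cover}]
If $s(z)=s$, then \eqref{eq: scale} fails at scale $2s$. So $z$ lies within $4s$ of the set $\{|\varphi_k|\geq(2s)^{-M}\}$ for some $k$. By Lemma \ref{lem: covering}, each $k$ accounts for $O(s^{8M+2})$ points $z$. Under (b), this set is empty for all but $o(n)$ indices $k$. This proves (1).

Let $\cF_1$ consist of the cells with $s(z)=1$. For $s\geq2$, the family $\cF_s$ has two parts. The first consists of the cells with $s(z)=s$ for which $\Arm(z,s)\cap\Tame(z,s)$ holds. By (1) and Lemma \ref{lem: arm}, their expected number is
$$O\big(ns^{8M+2}\exp(-s^{1/15})\big)=O(ns^{-2}).$$

Now suppose that $s(z)=s$ and $\Tame(z,s)$ fails. Then $s|a_k|w_k(z,s)>1$ for some $k$. For this $k$ we have $|a_k|>s^{M-1}$, and $z$ lies within $2s$ of $\{|\varphi_k|\geq\eta_k\}$, where $\eta_k$ is $1/(s|a_k|)$ rounded down to a power of two.

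For each $k$ with $|a_k|>s^{M-1}$, take the cover of $\{|\varphi_k|\geq\eta_k\}$ given by Lemma \ref{lem: covering}, and increase its radii by $3s$. These balls form the second part of $\cF_s$. The radii coming from the index $k$ add up to $O(s^5a_k^4)$, and
$$\sum_ks^5\,\E\big[a_k^4\mathbf{1}_{\{|a_k|>s^{M-1}\}}\big]\lesssim ns^{5-(M-1)(p-4)}\leq ns^{-2}.$$
This proves (2).

Each radius in the second part is $O(s^5a_k^4)=O(|a_k|^q)$, where $q=4+5/(M-1)<p$. For every $\eps>0$,
$$\PP\Big(\max_k|a_k|^q>\eps n\Big)\lesssim n(\eps n)^{-p/q}\longrightarrow0,$$
which gives the last assertion.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}
It remains to prove the second assertion. For $R\geq100$, let $X_R$ be the set of $x\in S$ which are joined to $\partial B(x,R)$ by a path in $\{f<\ell\}$. Let $\theta_R$ be the probability that $0$ is joined to $\partial B(0,R)$ in $\{F<\ell\}$. As $R\to\infty$, $\theta_R$ decreases to $\theta(\ell)$, which is positive by Theorem \ref{thm: MRV} and stationarity.

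\begin{lem}\label{lem: local law}
For fixed $R$, we have $|X_R|/|S|\to\theta_R$ in probability.
\end{lem}

\begin{proof}
For $u\in C(B(0,R))$, let $H(u)=\inf_\Gamma\max_\Gamma u$, where $\Gamma$ runs over the paths from $0$ to $\partial B(0,R)$. Then $H$ is $1$-Lipschitz. Writing $H_x=H(f\circ\exp_x)$, we have $X_R=\{x:H_x<\ell\}$.

Call $x$ \emph{good} if $\max_k\sup_{B(x,R)}|\varphi_k|\leq n^{-1/10}$. By Lemma \ref{lem: covering}, the other points have area $O_R(n^{9/5})$. Along any sequence of good points, $f\circ\exp_x$ converges in law to $F$ in $C(B(0,R))$. Indeed, as in \cite{S}, the finite-dimensional distributions converge by Lyapunov's theorem and \eqref{eq: Bessel}, and tightness follows from \eqref{eq: sup}.

Let $g:\R\to[-1,1]$ be Lipschitz. By \eqref{eq: decay} and Lemma \ref{lem: decorrelation}, $\Cov(g(H_x),g(H_y))\to0$ uniformly over good $x,y$ with $d(\pm x,y)\geq\sqrt n$. Hence the average of $g(H_x)$ over $S$ tends to $\E[g(H(F))]$ in $L^2$.

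It only remains to check that $\PP(H(F)=\ell)=0$. If $H(F)=\ell$, then $F(0)=\ell$, or $\ell$ is a critical value of $F$ or of its restriction to $\partial B(0,R)$. By Bulinskaya's lemma \cite[Chapter 6]{AW}, each of these events has probability zero.
\end{proof}

Choose a point $y_C$ in each component $C$ of $\{f\geq\ell\}$. Let $Z_R$ be the union of the balls $B(y_C,\diam C)$ over the components with $\diam C\geq R/2$.

\begin{lem}\label{lem: enclosed}
We have $|Z_R|/|S|\leq\alpha_{n,R}+\beta_n$, where $\alpha_{n,R}\geq0$, $\E[\alpha_{n,R}]\lesssim1/R$, and $\beta_n\to0$ in probability.
\end{lem}

\begin{proof}
Let $C$ be a component with $D=\diam C\geq R/2$. We distinguish two cases.

Suppose first that $C$ meets a cell $B(z,1)$ which is not exceptional. By \eqref{eq: exceptional}, $s(z)\geq D/2$. Let $s$ be the power of two with $D/8<s\leq D/4$. Then $R/16<s\leq s(z)$, the event $\Arm(z,s)\cap\Tame(z,s)$ holds, and $B(y_C,D)\subset B(z,17s)$. By Lemma \ref{lem: arm}, the expected area covered by all such balls is at most a constant times
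$$n^2\sum_{s>R/16}s^2\exp(-s^{1/15})\lesssim n^2/R.$$

Otherwise $C$ is covered by $\cF$. Let $L$ be the sum of the radii in $\cF$ and $r_*$ the largest of them. Let $D_*$ be the largest diameter of a component of $\{f\geq\ell\}$.

If $C$ meets a ball $B\in\cF$ of radius at least $D$, then $B(y_C,D)\subset3B$. The balls $3B$ have total area $O(r_*L)$. If not, the balls of $\cF$ which meet $C$ have their centres in $B(y_C,2D)$, and their radii add up to at least $D/2$. Any disjoint family of such balls $B(y_C,2D)$ thus has $\sum D\leq2L$. By Vitali's covering lemma, the union of all of them has area $O(D_*L)$.

By Proposition \ref{prop: cover} and the first assertion of Theorem \ref{thm: main}, $\E[L]\lesssim n$ and $(r_*+D_*)/n\to0$ in probability. Hence $(r_*+D_*)L/n^2\to0$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}(2)]
We claim that $X_R\setminus Z_R$ lies in a single component of $\{f<\ell\}$. Suppose that two of its points lie in different components. Both components have diameter at least $R$. By Lemma \ref{lem: separation}, one of them lies in some $B(y_C,\diam C)$. Then $\diam C\geq R/2$, so that component lies in $Z_R$, a contradiction.

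Conversely, a component which is not contained in $X_R$ lies in a ball of radius $R$. The component $\mathcal{G}$ of largest area therefore satisfies
$$|X_R|-|Z_R|\leq|\mathcal{G}|\leq|X_R|+\pi R^2.$$
We apply Lemmas \ref{lem: local law} and \ref{lem: enclosed}, let $n\to\infty$ and then let $R\to\infty$. This gives $|\mathcal{G}|/|S|\to\theta(\ell)$ in probability.

Since $\theta(\ell)>0$, with probability tending to one $\mathcal{G}$ lies in no ball of radius $D_*$. By Lemma \ref{lem: separation}, every other component then has diameter at most $2D_*$, and $D_*/n\to0$ in probability.
\end{proof}

\appendix
\section{Proof of auxiliary lemmas}\label{sec: auxiliary}

\begin{proof}[Proof of Lemma \ref{lem: kernel}]
The bound \eqref{eq: decay} follows from $|P_n|\leq1$ and $|P_n(\cos\vartheta)|\lesssim(n\sin\vartheta)^{-1/2}$; see \cite[Theorem 7.3.3]{Sz}. For \eqref{eq: Bessel} we use Laplace's formula
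$$P_n(\cos\vartheta)=\frac1\pi\int_0^\pi(\cos\vartheta+i\sin\vartheta\cos\omega)^n\,d\omega .$$
The number in parentheses has modulus at most $1$ and equals $e^{i\vartheta\cos\omega}+O(\vartheta^2)$. Hence $P_n(\cos\vartheta)=J_0(n\vartheta)+O(n\vartheta^2)$. Finally, $d(\exp_xu,\exp_xv)=|u-v|+O(s^3/n^2)$.
\end{proof}

The next proof combines the classical $TT^*$ argument with a discrete form of Frostman's lemma.

\begin{proof}[Proof of Lemma \ref{lem: covering}]
Among the sets $P\subset\{|\varphi_k|\geq\eta\}$ such that
$$\#(P\cap B(x,r))\leq r\qquad\text{for all }x\in S,\ r\geq1,$$
take one of maximal cardinality $m$. For $i\geq2$, the $i$-th nearest point of $P$ to any given point is at distance at least $i$. So \eqref{eq: decay} gives $\sum_{y\in P}|K(x,y)|\lesssim\sqrt m$ for every $x$. Writing $e_x$ for the sign of $\varphi_k(x)$,
$$\eta^2m^2\leq\sum_j\Big(\sum_{x\in P}e_x\varphi_j(x)\Big)^2=\sum_{x,y\in P}e_xe_yK(x,y)\lesssim m^{3/2}.$$
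Thus $m\lesssim\eta^{-4}$.

Every $y\in\{|\varphi_k|\geq\eta\}$ lies in a ball $B$ of radius $r\geq1$ with $\#(P\cap B)\geq r/2$. For $y\in P$, take $B(y,1)$. For $y\notin P$, maximality gives a ball $B\ni y$ with $\#(P\cap B)+1>r\geq1$, which is enough. By Vitali's lemma there is a disjoint subfamily of these balls whose fivefold dilates cover $\{|\varphi_k|\geq\eta\}$. The radii of the dilates add up to at most $10m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: decorrelation}]
For small $r>0$, take an $r$-net of $D_i$ with $O(mr^{-2})$ points. Interpolate the values of $f$ on the net, using a partition of unity subordinate to the balls of radius $2r$. By \eqref{eq: sup}, the expected uniform error is $O(mr)$. It therefore suffices to treat bounded $\Lambda$-Lipschitz functions of two vectors $X$ and $X'$ of fixed dimension, which consist of values of $f$ on $D_1$ and on $D_2$.

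Suppose that the conclusion fails along a sequence with $\eta\to0$. After passing to a subsequence, $(X,X')$ converges in law and the two functions converge locally uniformly. We obtain a contradiction by showing that the limit law is a product.

Fix vectors $\xi,\xi'$, and write $\langle\xi,X\rangle=\sum\alpha_ka_k$ and $\langle\xi',X'\rangle=\sum\beta_ka_k$. The hypotheses give
$$\sum_k(\alpha_k^2+\beta_k^2)=O(1),\qquad\sum_k\alpha_k\beta_k\to0,\qquad\max_k|\alpha_k\beta_k|\to0.$$
Let $\chi_k$ be the characteristic function of $a_k$, and fix a small $\delta>0$. There are $O(\delta^{-2})$ indices with $\max(|\alpha_k|,|\beta_k|)>\delta$. For each of them,
$$|\chi_k(\alpha_k+\beta_k)-\chi_k(\alpha_k)\chi_k(\beta_k)|\leq|\alpha_k\beta_k|\to0.$$
For the other indices we use $\log\chi_k(x)=-x^2/2+O(|x|^3)$. Over these indices,
$$\prod\frac{\chi_k(\alpha_k+\beta_k)}{\chi_k(\alpha_k)\chi_k(\beta_k)}=\exp\Big(-\sum\alpha_k\beta_k+O(\delta)\Big)=\exp\big(o(1)+O(\delta)\big).$$
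As $\delta$ is arbitrary, the limiting characteristic function factorises.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: Gaussian arm}]
Let $T_{x,r}=\sup_\Gamma\min_\Gamma F$, where $\Gamma$ runs over the paths in $B(x,2r)$ from $B(x,r)$ to $\partial B(x,2r)$. Let $q(r,\tau)=\PP(T_{0,r}\geq\tau)$. Each such path crosses one of $O(1)$ rectangles of size $(r/4)\times4r$ in the short direction. By Theorem \ref{thm: MRV}, $q(r,\tau)\to0$ as $r\to\infty$ for every $\tau>0$.

Let $r\geq1$, $\delta>0$ and $\beta=r^{1/4}$, and put
$$\psi_x=\exp\big(\beta\min(T_{x,r}-\tau-\delta,\,0)\big).$$
We claim that
\begin{equation}\label{eq: decoupling}
\E[\psi_x\psi_{x'}]\lesssim\E[\psi_x]\,\E[\psi_{x'}]\qquad\text{if }|x-x'|\geq10r.
\end{equation}
By dominated convergence, we may replace $F$ by its piecewise linear interpolant on a fine grid. Then $\log\psi_x$ and $\log\psi_{x'}$ are functions of two disjoint finite sets of values, and are $\beta$-Lipschitz for the $\ell^\infty$ norm. After mollification we may take them to be smooth, so that $\sum_i|\partial_i\psi_x|\leq\beta\psi_x$, and likewise for $x'$.

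The covariances between the two sets of values are $O(r^{-1/2})$. Interpolate between the product law and the joint law. Only the cross terms appear in \eqref{eq: interpolation}, so the logarithmic derivative of $\E[\psi_x\psi_{x'}]$ is $O(\beta^2r^{-1/2})=O(1)$. This proves \eqref{eq: decoupling}.

Cover the circles of radii $120r$ and $180r$ about the origin by $O(1)$ balls of radius $r$ centred on them. A path from $B(0,100r)$ to $\partial B(0,200r)$ meets a ball of each family. Hence, by \eqref{eq: decoupling},
$$q(100r,\tau+\delta)\leq C_1\big(q(r,\tau)+\exp(-\delta r^{1/4})\big)^2.$$
Take $r_j=100^jr_0$, $\delta_j=2^{-j-2}t$, $\tau_0=t/2$ and $\tau_{j+1}=\tau_j+\delta_j$, so that $\tau_j<t$. Put $q_j=4C_1q(r_j,\tau_j)$ and $e_j=4C_1\exp(-\delta_jr_j^{1/4})$. Then
$$q_{j+1}\leq\max(q_j,e_j)^2.$$
Since $100^{1/4}>3$, we can choose $r_0$ so large that $q_0\leq e^{-1}$ and $e_j\leq\exp(-(3/2)^j)$ for all $j$. By induction, $q_j\leq\exp(-(3/2)^j)$. We apply this to the largest $j$ with $2r_j\leq s$, and note that $\log(3/2)/\log100>1/15$.
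\end{proof}

\section{A basis concentrated along the equator}
The following example shows that case (a) of Theorem \ref{thm: main} covers bases for which Lindeberg's condition fails along a macroscopic curve.

\begin{claim}\label{claim: basis}
There are orthonormal functions $Z_0,\dots,Z_n\in\mathcal{H}_n$ such that $|Z_j|\gtrsim\sqrt n$ at the two points of the equator with longitudes $\pi j/(n+1)$ and $\pi+\pi j/(n+1)$.
\end{claim}

\begin{proof}
For $m\in\{-n,-n+2,\dots,n\}$, let $y_m(\vartheta)e^{im\phi}$ be the standard complex spherical harmonic, normalised in $L^2(\rho)$. Choose the signs so that $y_{-m}=y_m$ and $y_m(\pi/2)>0$. Then
$$y_m(\pi/2)^2=\frac{2n+1}{4^n}\binom{n+m}{(n+m)/2}\binom{n-m}{(n-m)/2}\gtrsim1.$$
The functions
$$Z_j=(n+1)^{-1/2}\sum_my_m(\vartheta)e^{im(\phi-\pi j/(n+1))}$$
are real and orthonormal. At each of the two stated points, all $n+1$ terms have the same sign.
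\end{proof}

\end{document}
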